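\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\relint}{\operatorname{relint}}

\title{Ehrhart $f^*$-coefficients count atomic lattice points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuer showed that the $f^*$-coefficients of an open lattice simplex count the
atomic lattice points in the cone over the simplex. It follows that every
integral polytopal complex has a non-negative integral $f^*$-vector. His proof
rests on a partition of the lattice points in an open simplicial cone into
discrete cones.

We derive this partition from a single identity, which splits off one
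generator of the cone at a time. The same identity shows that the discrete
cones cover, that they are disjoint and which points are atomic. The counting
theorem, the characterization of $f^*$-vectors of partial polytopal complexes
and the rational versions follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded set $X\subset\RR^n$ and an integer $k\geq1$, write
$L_X(k)=\#(\ZZ^n\cap kX)$. Ehrhart \cite{Ehrhart} proved that $L_X$ is a
polynomial when $X$ is a lattice polytope. A polynomial $p$ of degree at most
$d$ has a unique expansion
\[
p(k)=\sum_{i=0}^d f^*_i\binom{k-1}{i},
\]
and $f^*(p,d)=(f^*_0,\ldots,f^*_d)$ is its \emph{$f^*$-vector}. Raising $d$
only appends zeros. By the $f^*$-vector of $X$ we mean that of $L_X$.

The better known $h^*$-vector is non-negative for lattice polytopes, by a
theorem of Stanley \cite{Stanley}, but not for all complexes. Breuer
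\cite{Breuer} introduced the $f^*$-vector as a substitute that stays
non-negative. His main theorem says what it counts.

\begin{theorem}[Breuer]\label{thm:count}
Let $\Delta\subset\RR^n$ be an open lattice simplex and let
$d'\geq\dim\Delta$. For $0\leq i\leq d'$, the entry $f^*_i$ of
$f^*(L_\Delta,d')$ equals the number of atomic lattice points of level $i+1$
in the half-open fundamental simplex of the cone over $\Delta\times\{1\}$.
\end{theorem}

Levels and atomic points are defined in Section~\ref{sec:prelim}. Summing over
the open simplices of a triangulation gives the next result.

\begin{theorem}[Breuer]\label{thm:char}
The $f^*$-vectors of integral partial polytopal complexes are exactly the
vectors of non-negative integers. In particular, all integral polytopal
complexes and all lattice polytopes have non-negative integral $f^*$-vectors.
\end{theorem}

The difficulty behind both theorems lies in the following partition. Its last
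sentence is Breuer's characterization of atomic points, which we obtain along
the way.

\begin{theorem}[Breuer]\label{thm:partition}
For linearly independent $v_1,\ldots,v_d\in\ZZ^n$ there is a disjoint union
\[
\ZZ^n\cap\relint\cone_\RR(v_1,\ldots,v_d)
=\bigsqcup_{z\text{ atomic}}\bigl(z+\cone_\ZZ(v_1,\ldots,v_{\lev(z)})\bigr).
\]
A point $z=\sum_j\lambda_jv_j$ of the left-hand side is atomic if and only if
$\lev(z)\leq d$ and $\lambda_j\leq1$ for all $j<\lev(z)$.
\end{theorem}

The purpose of this article is to give a simpler proof of
Theorem~\ref{thm:partition}, and with it of Theorem~\ref{thm:count}. The proof
in \cite{Breuer}, which is the only one we know of, has two stages. A lemma in
six parts characterizes the atomic points and constructs a descent from any
point to an atomic one. Disjointness is then shown separately, by comparing the
fractional parts of two atomic points in two cases. We replace both stages by
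the identity
\[
R_k=(A_k\sqcup R_{k+1})\oplus\NN v_k ,
\]
which says no more than that an explicit set $R_k$ is a disjoint union of rays
in direction $v_k$. Substituting the identity into itself gives the partition.
We use no result of \cite{Breuer}, and Theorems~\ref{thm:count}
and~\ref{thm:partition} are proved without citing any result at all.

The inequalities $\lambda_j\leq1$, and the idea of subtracting generators in
increasing order, are Breuer's. Splitting along one variable at a time is also
a standard device for cone decompositions in commutative algebra; see Dub\'e
\cite{Dube} and Seiler \cite{Seiler}. What we add is the choice of the sets
$R_k$, for which this splitting produces the atomic points and their cones with
no further argument.

For non-negativity alone there is another short route. One tiles the cone over
an open simplex by its fundamental parallelepiped and then converts from the
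$h^*$-basis to the $f^*$-basis; see \cite{BDHV} for the conversion formula and
\cite{JS} for positivity in the wider setting of valuations. That route
expresses $f^*_i$ as a weighted sum of point counts. It does not identify the
atomic points or give the partition. Our argument is a variant of the tiling
step alone: we stop subtracting $v_k$ at level $k$, and this makes the change
of basis unnecessary.

As in \cite{Breuer}, the partition also handles rational simplices. Let
$p_{m_1,\ldots,m_r}(k)$ denote the number of solutions of
$n_1m_1+\cdots+n_rm_r=k$ in non-negative integers $n_j$. The \emph{height} of
$z\in\RR^{n+1}$ is $z_{n+1}$.

\begin{theorem}\label{thm:rational}
Let $\Delta\subset\RR^n$ be an open simplex with rational vertices
$w_1,\ldots,w_{d+1}$. Choose positive integers $m_j$ with $m_jw_j\in\ZZ^n$, and
take atomic points with respect to the generators $v_j=(m_jw_j,m_j)$. Then for
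all $k\geq1$
\begin{equation}\label{eq:skew}
L_\Delta(k)=\sum_{z\text{ atomic}}p_{m_1,\ldots,m_{\lev(z)}}(k-z_{n+1}).
\end{equation}
If all $m_j$ equal $m$, and $c_{i,l}$ is the number of atomic points of height
$im+l$, then for $k\geq1$ and $1\leq l\leq m$
\begin{equation}\label{eq:rational}
L_\Delta\bigl((k-1)m+l\bigr)=\sum_{i=0}^d c_{i,l}\binom{k-1}{i}.
\end{equation}
\end{theorem}

\begin{theorem}[Breuer]\label{thm:rational-nonneg}
Let $K$ be a rational partial polytopal complex and let $m\geq1$ be an integer
such that $mK$ is integral. For $0\leq l<m$, the function $L_K(km+l)$ of
$k\geq1$ is a polynomial with a non-negative integral $f^*$-vector.
\end{theorem}

Theorem~\ref{thm:rational} is also Breuer's, apart from two adjustments of
indices that are explained at the end of the article.

\bigskip

Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:partition}
proves the partition theorem. We deduce Theorems~\ref{thm:count}
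and~\ref{thm:char} in Section~\ref{sec:count}, and
Theorems~\ref{thm:rational} and~\ref{thm:rational-nonneg} in
Section~\ref{sec:rational}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry}

An \emph{open} polytope is the relative interior of a polytope. A
\emph{partial polytopal complex} is a finite disjoint union of open polytopes.
It is \emph{integral} or \emph{rational} if all their vertices are. Every
polytopal complex is an example, being the disjoint union of its open faces.

We quote one standard fact, and only for passing from simplices to complexes:
every polytope $P$ has a triangulation all of whose vertices are vertices of
$P$ \cite[Theorem~3.1]{BR}. Each open face of the triangulation lies either in
$\relint P$ or in the boundary of $P$. Hence a partial polytopal complex is a
finite disjoint union of open simplices with no new vertices, and its Ehrhart
function is the sum of theirs.

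Let $\NN=\{0,1,2,\ldots\}$. We write $X\oplus Y$ for the Minkowski sum $X+Y$
when each of its elements is $x+y$ for exactly one pair $(x,y)\in X\times Y$.

\subsection{Atomic lattice points}

The following definitions are those of \cite{Breuer}. Fix an ordered list of
linearly independent vectors $v_1,\ldots,v_d\in\ZZ^n$. We use $\cone_\RR$ and
$\cone_\ZZ$ for the sets of non-negative real and non-negative integral
combinations, and abbreviate
\[
C=\ZZ^n\cap\relint\cone_\RR(v_1,\ldots,v_d),\qquad
N_k=\cone_\ZZ(v_1,\ldots,v_k),\qquad N_0=\{0\}.
\]
So $C$ consists of the lattice points $x=\sum_j\lambda_j(x)v_j$ with all
$\lambda_j(x)>0$. The \emph{level} of $x\in C$ is
\[
\lev(x)=\lceil\lambda_1(x)+\cdots+\lambda_d(x)\rceil\geq1,
\]
and $\Lev(k)$ is the finite set of points of $C$ at level $k$. The
\emph{half-open fundamental simplex} is given by $\lambda_j>0$ for all $j$ and
$\sum_j\lambda_j\leq d$. Its lattice points are those of
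$\Lev(1),\ldots,\Lev(d)$. Such a point is \emph{atomic} if it lies in one of
the sets $T_1,\ldots,T_d$ defined recursively by
\begin{equation}\label{eq:atomic}
T_k=\Lev(k)\setminus\bigcup_{i<k}(T_i+N_i).
\end{equation}

\section{Partitioning a cone, one generator at a time}\label{sec:partition}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
For $1\leq k\leq d+1$ put
\[
R_k=\{x\in C\mid \lev(x)\geq k\text{ and }\lambda_j(x)\leq1
\text{ for all }j<k\},\qquad A_k=R_k\cap\Lev(k).
\]
Then $R_1=C$. Also $R_{d+1}=\emptyset$, as $d$ numbers that are at most $1$
have sum at most $d$.

Let $k\leq d$. Adding $v_k$ raises $\lambda_k$ and the level by one and leaves
the other $\lambda_j$ unchanged. So $R_k+v_k\subset R_k$, and since
$\lambda_k>0$ on $R_k$, this set is a disjoint union of rays $x+\NN v_k$. A
point $x\in R_k$ starts its ray when $x-v_k\notin R_k$. This means that either
$\lev(x)=k$, or else $\lev(x)>k$ and $\lambda_k(x)\leq1$. The first condition
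describes $A_k$ and the second describes $R_{k+1}$. Thus
\begin{equation}\label{eq:key}
R_k=(A_k\sqcup R_{k+1})\oplus\NN v_k .
\end{equation}
Start from $C=R_1$ and substitute \eqref{eq:key} for $k=1,\ldots,d$ in turn.
Step $k$ replaces $R_k\oplus N_{k-1}$ by
$(A_k\oplus N_k)\sqcup(R_{k+1}\oplus N_k)$. As $R_{d+1}$ is empty, we end with
\begin{equation}\label{eq:partition}
C=(A_1\oplus N_1)\sqcup\cdots\sqcup(A_d\oplus N_d).
\end{equation}

The points of $A_i\oplus N_i$ have level at least $i$, with equality exactly on
$A_i$. Intersecting \eqref{eq:partition} with $\Lev(k)$ therefore gives
$A_k=\Lev(k)\setminus\bigcup_{i<k}(A_i+N_i)$ for $k\leq d$. This is the
recursion \eqref{eq:atomic}, so $A_k=T_k$. Now \eqref{eq:partition} is the
claimed partition, and the definition of $A_k$ is the claimed description of
the atomic points.
\end{proof}

For example, take $v_1=(0,1)$ and $v_2=(3,1)$, so that $C$ consists of the
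lattice points $(a,b)$ with $0<a<3b$. The vertical rays of $C$ start in
$A_1=\{(1,1),(2,1)\}$ and in the strip
$R_2=\{(a,b)\in C\mid b\geq2,\ a\geq 3b-3\}$. The strip in turn consists of
three rays in direction $v_2$, which start in $A_2=\{(3,2),(4,2),(5,2)\}$.

\section{What the $f^*$-coefficients count}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $w_1,\ldots,w_{d+1}$ be the vertices of $\Delta$ and apply
Theorem~\ref{thm:partition} to the $d+1$ generators $v_j=(w_j,1)$. Level and
height coincide, so $L_\Delta(k)=\#\Lev(k)$. If $z$ has level $i+1$, the points
of $z+N_{i+1}$ at level $k\geq1$ correspond to the solutions of
\[
n_1+\cdots+n_{i+1}=k-i-1,\qquad n_j\in\NN .
\]
There are $\binom{k-1}{i}$ solutions, also when $k\leq i$ and this number is
zero. Hence
\[
L_\Delta(k)=\sum_{i=0}^d\#T_{i+1}\cdot\binom{k-1}{i}
\qquad\text{for all }k\geq1 .
\]
So $L_\Delta$ is a polynomial, with $f^*_i=\#T_{i+1}$ for $i\leq d$. For $i>d$
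we have $f^*_i=0$, and there are no atomic points of level $i+1$.
\end{proof}

In the example above $\Delta$ is the open interval $(0,3)$, and indeed
$L_\Delta(k)=3k-1=2+3(k-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
An integral partial polytopal complex is a finite disjoint union of open
lattice simplices. Its $f^*$-vector is the sum of theirs, so it is non-negative
and integral by Theorem~\ref{thm:count}. Conversely, the open simplex spanned
by $i+1$ standard unit vectors has Ehrhart polynomial $\binom{k-1}{i}$. Given
$(f_0,\ldots,f_d)\in\NN^{d+1}$, take $f_i$ lattice translates of this simplex
for each $i$, all pairwise disjoint. Their union has $f^*$-vector
$(f_0,\ldots,f_d)$.
\end{proof}

As an aside, the description of $T_{i+1}=A_{i+1}$ can be stated without the
cone. For $1\leq i\leq d$, the coefficient $f^*_i$ counts the lattice points of
$(i+1)\Delta$ that lie in none of the translates
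$i\Delta+w_1,\ldots,i\Delta+w_i$. Counting these points by inclusion-exclusion
gives $\sum_j(-1)^j\binom{i}{j}L_\Delta(i+1-j)$, which is Newton's formula for
$f^*_i$. Sam \cite{Sam} uses the same inclusion-exclusion, over all $d+1$
vertices of a closed simplex, to prove Ehrhart's theorem.

\section{The rational case}\label{sec:rational}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The number $L_\Delta(k)$ counts the points of $C$ at height $k$. The discrete
cone $z+N_r$ contains $p_{m_1,\ldots,m_r}(k-z_{n+1})$ of them, so
\eqref{eq:skew} follows from Theorem~\ref{thm:partition}.

Now let all $m_j$ equal $m$. The height is then $m\sum_j\lambda_j$, so an
atomic point $z$ of height $im+l$, where $1\leq l\leq m$, has level $i+1$. All
heights in $z+N_{i+1}$ are congruent to $l$ modulo $m$. The points of this
discrete cone at height $(k-1)m+l$ are those at level $k$, and as before there
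are $\binom{k-1}{i}$ of them. This gives \eqref{eq:rational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational-nonneg}]
By additivity we may assume that $K$ is an open simplex of dimension $d$. For
$l=0$, use \eqref{eq:rational} with $m$ in place of $l$ to get
$f^*_i=c_{i,m}$. For $1\leq l<m$, use \eqref{eq:rational} with $k+1$ in place
of $k$. Pascal's rule $\binom{k}{i}=\binom{k-1}{i}+\binom{k-1}{i-1}$ then gives
$f^*_i=c_{i,l}+c_{i+1,l}$, where $c_{d+1,l}=0$.
\end{proof}

Theorem~\ref{thm:rational} differs in two places from the statements in the
arXiv version of \cite{Breuer}. First, the atomic points of height $im+l+1$ are
matched there with $L_\Delta(km+l)$, whereas they belong to
$L_\Delta((k-1)m+l+1)$. For instance, if $\Delta=\{1/2\}$ and $m=2$, then
$(1,2)$ is atomic of height $2$, but $L_\Delta(2k+1)=0$. Second, the sum in
\eqref{eq:skew} is restricted there to heights at most $\sum_jm_j$, and this
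can omit atomic points. If $\Delta$ is the interval $(0,2/3)$, with $v_1=(0,1)$
and $v_2=(2,3)$, then $(3,5)=\frac12v_1+\frac32v_2$ is atomic of height $5>4$.
Neither adjustment affects Theorems~\ref{thm:count}--\ref{thm:partition}
or~\ref{thm:rational-nonneg}.

\begin{thebibliography}{9}

\bibitem{BDHV}
M.~Beck, D.~Deligeorgaki, M.~Hlavacek and J.~Valencia-Porras,
\emph{Inequalities for $f^*$-vectors of lattice polytopes},
S\'em. Lothar. Combin. \textbf{89B} (2023), Art.~43; arXiv:2210.12271.

\bibitem{BR}
M.~Beck and S.~Robins,
\emph{Computing the continuous discretely},
Undergraduate Texts in Mathematics, Springer, New York, 2007.

\bibitem{Breuer}
F.~Breuer,
\emph{Ehrhart $f^*$-coefficients of polytopal complexes are non-negative
integers},
Electron. J. Combin. \textbf{19} (2012), no.~4, Paper~16; arXiv:1202.2652.

\bibitem{Dube}
T.~W.~Dub\'e,
\emph{The structure of polynomial ideals and Gr\"obner bases},
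SIAM J. Comput. \textbf{19} (1990), 750--773.

\bibitem{Ehrhart}
E.~Ehrhart,
\emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions},
C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

\bibitem{JS}
K.~Jochemko and R.~Sanyal,
\emph{Combinatorial positivity of translation-invariant valuations and a
discrete Hadwiger theorem},
J. Eur. Math. Soc. \textbf{20} (2018), 2181--2208.

\bibitem{Sam}
S.~V~Sam,
\emph{A bijective proof for a theorem of Ehrhart},
Amer. Math. Monthly \textbf{116} (2009), 688--701; arXiv:0801.4432.

\bibitem{Seiler}
W.~M.~Seiler,
\emph{A combinatorial approach to involution and $\delta$-regularity II:
Structure analysis of polynomial modules with Pommaret bases},
arXiv:math/0208250.

\bibitem{Stanley}
R.~P.~Stanley,
\emph{Decompositions of rational convex polytopes},
Ann. Discrete Math. \textbf{6} (1980), 333--342.

\end{thebibliography}

\end{document}
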